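\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\qedsymbol}{$\diamond$}

\begin{document}
\title[Uniqueness and inviscid limit for 1D nonlocal transport]
{Uniqueness and optimal inviscid limit for one dimensional transport
models with nonlocal velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one dimensional continuity equation whose velocity is the
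Hilbert transform of the density or, more generally, its convolution with
$\operatorname{sgn}(x)|x|^{-1-\beta}$, $|\beta|<1$, with viscosity
$\kappa\ge0$. Every probability measure generates exactly one
distributional solution, and the flow contracts all the Wasserstein
distances. We then determine how the flow depends on $\kappa$. For
$\beta\ge0$ the viscous and inviscid distribution functions differ by
$O(\kappa)$, uniformly over all initial measures; this fails for $\beta<0$.
For the Hilbert transform we find the best constant. In the quadratic
Wasserstein distance the optimal rate on bounded subsets of $\PP_2(\R)$ is
$\kappa^{(4+\beta)/6}$. The estimates are uniform in time in the presence
of confinement. This extends and sharpens the well-posedness theory of
Carrillo, Ferreira and Precioso.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem
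\begin{equation}\label{eq}
\partial_t\rho+(\rho\,K*\rho)_x=\kappa\rho_{xx}+\alpha(x\rho)_x,
\qquad K(x)=\frac{\operatorname{sgn}x}{|x|^{1+\beta}},
\end{equation}
where $\kappa,\alpha\ge0$, $-1<\beta<1$, and the initial datum $\rho_0$
belongs to the set $\PP(\R)$ of probability measures. When $\beta=0$ the
velocity is $\pi$ times the Hilbert transform of $\rho$. The term containing
$\alpha$ is the confinement produced by self-similar variables.

For $0\le\beta<1$ and data in $\PP_2(\R)$, that is, with finite second
moment, Carrillo, Ferreira and Precioso \cite[Theorem 3.2, Remark 3.4]{CFP}
proved that \eqref{eq} has a unique gradient flow solution, and that the
flow is an $\alpha$-contraction for the Wasserstein distance $d_2$. For
$\beta=0$ and data with finite entropy and energy they obtained the inviscid
limit, without a rate \cite[Theorem 3.5]{CFP}. They left open whether
distributional solutions are gradient flows \cite[Remark 3.8]{CFP}.

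Our first aim is to remove the restrictions from this theory. We prove that,
for all $|\beta|<1$ and all $\rho_0\in\PP(\R)$, there is exactly one
distributional solution $S^\kappa_t\rho_0$, and that the flow is an
$\alpha$-contraction for every $d_p$, $1\le p\le\infty$
(Theorem \ref{T1}). No moment, dissipation inequality or bound on the
velocity is assumed.

Our second aim is to complete the contraction estimate with the optimal
dependence on the viscosity. Let $d_K$ be the uniform distance between
distribution functions. For $0\le\beta<1$ and \emph{every}
$\rho_0\in\PP(\R)$ we obtain
\begin{equation}\label{introK}
d_K(S^\kappa_t\rho_0,S^0_t\rho_0)\le
C_\beta\min\{t,1/\alpha\}^{\frac{\beta}{2+\beta}}\,\kappa ,
\end{equation}
with constant $1/2$ when $\beta=0$ (Theorem \ref{T2}). For $|\beta|<1$ and
$\rho_0$ in a bounded subset of $\PP_2(\R)$ we obtain
\begin{equation}\label{introW}
d_2(S^\kappa_t\rho_0,S^0_t\rho_0)\le C\kappa^{\frac{4+\beta}{6}},
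\end{equation}
as a case of a result for $d_p$ and moments of any order
(Theorem \ref{T3}). Both powers of $\kappa$, the constant $1/2$ and the
restriction $\beta\ge0$ in \eqref{introK} are optimal (Theorem \ref{T4}).

The rest of the introduction reviews earlier work and fixes the notion of
solution. Section 2 contains the tools: a comparison principle for weak
solutions, an energy estimate for the adjoint linearized equation, and an
inequality for Cauchy transforms. The main theorems are stated and proved in
Section 3.

\subsection{Background: dislocations, porous media and random matrices}

For $\kappa=\alpha=0$, \eqref{eq} is the one dimensional porous medium
equation with fractional pressure. Biler, Karch and Monneau \cite{BKM}
studied it as a model of dislocations, through viscosity solutions of the
integrated equation. They proved comparison and decay estimates in that
class and found the self-similar solution issuing from $\delta_0$,
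\begin{equation}\label{bar}
c_1t^{-\frac1{2+\beta}}
\big(c_2-x^2t^{-\frac2{2+\beta}}\big)_+^{\frac{1+\beta}2};
\end{equation}
see also \cite{BIK}. At the endpoint $\beta=-1$, gradient flows and entropy
solutions were shown to coincide in \cite{BCDP}.

The case $\beta=0$ is the mean-field limit of Dyson's Brownian motion. The
Cauchy transform of $\rho$ then solves a complex Burgers equation, which
gives uniqueness of weak solutions and a Cole--Hopf formula \cite{CL,BBCL}.
The inviscid flow is the free convolution with a semicircle law
\cite{Biane}. For comparison, contraction and smoothing properties of this
flow see \cite{BDLL,BLL}. Thus the uniqueness in Theorem \ref{T1} is new only
for $\beta\ne0$, where there is no such transform. Its proof rests on the
monotonicity of $K$ on each half-line, which is also the source of the
displacement convexity found in \cite{CFP}.

As for the inviscid limit, convexity or synchronous coupling gives the
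generic rate $\kappa^{1/2}$ in $d_2$. It appears in the particle estimates of
Guillin, Le Bris and Monmarch\'e \cite[Theorem 1]{GLM}, and we know of no
better rate for general data. To go beyond it we use the nonlinear adjoint
method of Evans \cite{Evans}, recently applied to first order
Hamilton--Jacobi equations with nonlocal viscosity in \cite{FPS}. In those
works the key weighted estimate comes from the vanishing viscosity. Here the
gain comes from the degenerate nonlocal dissipation of the limit equation,
which we exploit on each level set of the density.

\subsection{Distances and weak solutions}

For $\rho\in\PP(\R)$ let $F_\rho(x)=\rho((-\infty,x])$ and
$X_\rho(q)=\inf\{x:F_\rho(x)\ge q\}$. Then
\[
d_p(\rho,\mu)=\|X_\rho-X_\mu\|_{L^p(0,1)}\in[0,\infty],\qquad
d_K(\rho,\mu)=\|F_\rho-F_\mu\|_{L^\infty(\R)}.
\]
Both are lower semicontinuous under narrow convergence. We write
$\gamma=1+\beta$, $\langle x\rangle=(1+x^2)^{1/2}$ and
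$M_m(\rho)=\int\langle x\rangle^md\rho$.

It will be useful to replace $-\alpha x$ by any continuous drift $b(x,t)$
that is Lipschitz in $x$, with $|b_x|\le L$:
\begin{equation}\label{eqb}
\partial_t\rho+\big(\rho\,(K*\rho+b)\big)_x=\kappa\rho_{xx}.
\end{equation}
Set
\[
\B(\rho;\psi)=\frac12\iint(\psi(x)-\psi(y))K(x-y)\,d\rho(x)d\rho(y).
\]
If $\beta=0$ and $\psi\in C^1$, the integrand is given the value $\psi'(x)$
on the diagonal. Otherwise the diagonal is omitted.

\begin{definition}\label{def}
A narrowly continuous curve $[0,\infty)\ni t\mapsto\rho_t\in\PP(\R)$ is a
weak solution of \eqref{eqb} if, for all $\varphi\in C_c^\infty(\R)$,
\begin{equation}\label{weak}
\frac d{dt}\int\varphi\,d\rho_t=\B(\rho_t;\varphi')
+\int(\kappa\varphi''+b\varphi')\,d\rho_t
\quad\text{in }\mathcal D'(0,\infty).
\end{equation}
If $\beta>0$ we require $|x-y|^{-\beta}$ to be locally integrable on
$\R^2\times(0,\infty)$ for $d\rho_td\rho_tdt$. If $\beta<0$ we require that
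$\rho_t$ has no atoms for a.e.\ $t$.
\end{definition}

The first requirement only gives a meaning to \eqref{weak}. The second is
needed for uniqueness, since otherwise $\delta_0$ would be a stationary
solution for $\kappa=0$, $b=0$. Observe that for $\psi\in C^1_c$
\begin{equation}\label{stress}
\B(\rho;\psi)=\int\psi'\,d\sigma_\rho,\qquad
\sigma_\rho=\frac12\iint|x-y|^{-\beta}\,U_{x,y}\,d\rho(x)d\rho(y)\ge0,
\end{equation}
where $U_{x,y}$ is the uniform probability measure on the segment joining $x$
and $y$. For a weak solution, $\sigma_{\rho_t}dt$ is locally finite on
$\R\times(0,\infty)$.

\section{Comparison and duality estimates}

\subsection{Smooth solutions and self-similar variables}

Let $K_\delta$ be the product of $K$ with a smooth even cutoff that vanishes
for $|x|\le\delta/2$ and equals $1$ for $|x|\ge\delta$. We shall also use
\[
\LL u=K*u_x=\gamma\ \mathrm{p.v.}\!\int\frac{u(x)-u(y)}{|x-y|^{1+\gamma}}\,dy.
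\]
The next lemma is of a standard type; compare \cite{BKM,BLL}.

\begin{lem}\label{smooth}
Let $\rho_0\in C_c^\infty$ be a probability density, let $b$ be bounded with
all its derivatives, and replace the viscosity in \eqref{eqb} by
$\kappa a(t)$, with $\kappa>0$ and $a$ smooth and positive. There is a
solution in $C^1([0,\infty);W^{n,1})$ for all $n$. It is positive for $t>0$,
depends smoothly on $\kappa$, and satisfies
\begin{equation}\label{Linf}
\|\rho_t\|_\infty\le\min\big\{e^{Lt}\|\rho_0\|_\infty,\
(L+1/t)^{\frac1{2+\beta}}\big\}.
\end{equation}
\end{lem}

\begin{proof}
The nonlinear term loses fewer than two derivatives. Hence Duhamel's formula
gives a local solution in $W^{n,1}$, $n\ge4$, depending smoothly on $\kappa$.
It has mass one and is positive by the maximum principle. Let $M(t)$ be its
maximum, attained at $x$. Among the probability densities bounded by $M$ and
equal to $M$ at $x$, the value $\LL\rho(x)$ is least for
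$M\mathbf 1_{\{|y-x|\le1/(2M)\}}$. Therefore $\LL\rho(x)\ge(2M)^{2+\beta}$
and $M'\le M(L-(2M)^{2+\beta})$, which gives \eqref{Linf}.

Write $K=K_\delta+k_\delta'$ with $\|k_\delta\|_1\le C\delta^{1-\beta}$. All
the derivatives of $K_\delta*\rho$ are bounded, and the Gagliardo--Nirenberg
inequalities give
\[
\|\partial_x^n(\rho\,k_\delta*\rho_x)\|_2\le
C_n\delta^{1-\beta}\|\rho\|_\infty\|\partial_x^{n+1}\rho\|_2 .
\]
For small $\delta$ the viscosity absorbs this term in the $H^n$ energy
estimate. So all the $H^n$ norms stay bounded on bounded time intervals. The
equation is then linear with smooth bounded coefficients, and the $W^{n,1}$
norms stay bounded as well.
\end{proof}

The confinement is removed by the change of variables
\begin{equation}\label{change}
\rho(x,t)=e^{\alpha t}\tilde\rho(e^{\alpha t}x,\tau),\qquad
\tau=\int_0^te^{(2+\beta)\alpha s}ds,
\end{equation}
which turns \eqref{eq} into
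\begin{equation}\label{red}
\partial_\tau\tilde\rho+(\tilde\rho\,K*\tilde\rho)_x
=\kappa a(\tau)\tilde\rho_{xx},\qquad
a(\tau)=\big(1+(2+\beta)\alpha\tau\big)^{-\frac\beta{2+\beta}}.
\end{equation}

\subsection{A comparison principle for weak solutions}

\begin{proposition}\label{comp}
Let $\rho,\mu$ be weak solutions of \eqref{eqb}, with $\kappa\ge0$ and
$b_x\le\Lambda$. Assume that one of them has a density bounded locally
uniformly in $t>0$. Then, for all $h\ge0$,
\begin{equation}\label{compineq}
\int(F_{\rho_t}-F_{\mu_t}-h)_+\,dx\le
e^{\Lambda t}\int(F_{\rho_0}-F_{\mu_0}-h)_+\,dx .
\end{equation}
\end{proposition}

\begin{proof}
After a reflection we may assume that $\mu$ is the bounded solution.

\emph{Step 1: the integrated equation.} We claim that, in distributions,
\begin{equation}\label{intF}
\partial_tF_\rho+b\rho=(\sigma_\rho+\kappa\rho)_x .
\end{equation}
By \eqref{stress} both sides have the same $x$-derivative. Thus, given
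$0\le g\in C_c^\infty(0,\infty)$, the measure
$\Sigma=\int g\,(\sigma_\rho+\kappa\rho)\,dt$ satisfies
\[
\Sigma_x=c-\int g'F_\rho\,dt+\int g\,b\rho\,dt
\]
for a constant $c$. The first integral tends to $0$ as $x\to\pm\infty$. The
second gives mass $o(R)$ to $[-R,R]$, because $b$ grows at most linearly.
Hence $\Sigma(x)=cx+o(|x|)$ at both ends. Since $\Sigma\ge0$, we get $c=0$.

\emph{Step 2: regularization.} Let $h>0$ and let $j\in C^2(\R)$ vanish on
$(-\infty,h]$, with $j''>0$ on $(h,\infty)$. Let $\eta_\eps$ be a
nonnegative, even, compactly supported mollifier, and put
\[
u=F_\rho-F_\mu,\quad u_\eps=\eta_\eps*u,\quad
\psi=j'(u),\quad\psi_\eps=\eta_\eps*j'(u_\eps).
\]
By tightness, on a bounded time interval $\psi$ and $\psi_\eps$ are supported
in a fixed compact interval $I$. From \eqref{intF}, dropping the viscous term
$-\kappa\int j''(u_\eps)|\partial_xu_\eps|^2$,
\begin{equation}\label{moll}
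\frac d{dt}\int j(u_\eps)\,dx\le
-\B(\rho;\psi_\eps)+\B(\mu;\psi_\eps)-\int b\psi_\eps\,d(\rho-\mu).
\end{equation}
Moreover, locally uniformly in $t>0$,
\begin{equation}\label{onesided}
\|\psi_\eps'\|_1\le C,\qquad
\psi_\eps'\ge-\|\mu\|_\infty\,\eta_\eps*j''(u_\eps)\ge-C\mathbf 1_I .
\end{equation}
As $\mu$ is bounded and $\beta<1$, $\sigma_\mu$ has the bounded continuous
density $\iint_{y<x<z}K(z-y)\,d\mu(y)d\mu(z)$. So the right-hand side of
\eqref{moll} is at most $C(1+\sigma_\rho(I))$, which is locally integrable in
$t>0$. We shall show that for a.e.\ $t$ its upper limit is at most
$\Lambda\int j(u)$. By the lemmas of Fatou and Gr\"onwall,
$e^{-\Lambda t}\int j(u)$ is then nonincreasing on $(0,\infty)$, and by
continuity on $[0,\infty)$. Letting $j(r)\to(r-h)_+$, and then $h\to0$ if
necessary, gives \eqref{compineq}.

\emph{Step 3: the limit $\eps\to0$.} Outside a null set of times, atoms can
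occur only if $\beta=0$. Suppose that $\rho$ has an atom $x_0$ of mass $m_0$
with $u(x_0)>h$. Then $\sigma_\rho\ge\frac12m_0^2\delta_{x_0}$ and
\[
\eps\psi_\eps'(x_0)\to m_0\int\eta_1(y)^2\,
j''\Big(u(x_0-)+m_0\int_{-\infty}^y\eta_1\Big)dy>0 .
\]
Thus $\B(\rho;\psi_\eps)\to+\infty$ and there is nothing to prove. We may
therefore assume that $u\le h$ at every atom. Then $\psi$ is continuous and
of bounded variation, and $\psi_\eps\to\psi$ everywhere. By
\eqref{onesided}, $\liminf\psi_\eps'\ge0$ at the atoms, and Fatou's lemma
gives $\liminf\B(\rho;\psi_\eps)\ge\B(\rho;\psi)$. The continuity of
$\sigma_\mu$ gives $\B(\mu;\psi_\eps)\to\B(\mu;\psi)$. The drift term tends
to $-\int b\,d(j(u))=\int b_xj(u)\,dx$. It remains to prove that
$\B(\rho;\psi)\ge\B(\mu;\psi)$.

\emph{Step 4: level sets.} We have
$\psi=\int_h^1\mathbf 1_{\{u>k\}}j''(k)\,dk$. For given $x,y$ the
increments of all these indicators have the same sign, and the negative parts
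of the integrands of $\B(\rho;\psi)$ and $\B(\mu;\psi)$ are integrable. By
Fubini's theorem it suffices to treat $\mathbf 1_E$, where $E=\{u>k\}$ and
$h<k<1$.

For $q\in Q=(0,1+k)$ let $X(q)=X_\rho(q)$ and $Y(q)=X_\mu(q-k)$, with
$X=+\infty$ for $q\ge1$ and $Y=-\infty$ for $q\le k$. Let
$A=\{X<Y\}\subset(k,1)$. Up to null sets,
\begin{equation}\label{sameA}
\{q:X(q)\in E\}=A=\{q:Y(q)\in E\}.
\end{equation}
Indeed, for $q<1$ we have $q\in A$ if and only if $F_\mu(X(q))<q-k$. If
$X(q)$ is not an atom, then $q=F_\rho(X(q))$ and this says that $X(q)\in E$.
If it is an atom, both conditions fail. Next, for $q>k$ we have $Y(q)\in E$
if and only if $F_\rho(Y(q))>q$. This holds at every continuity point of $X$
in $A$. Conversely it implies $X(q)\le Y(q)$, and equality would place an
atom of $\rho$ in $E$. This proves \eqref{sameA}.

With the convention $K(\pm\infty)=0$ we deduce
\[
\B(\rho;\mathbf 1_E)-\B(\mu;\mathbf 1_E)=\int_A\int_{Q\setminus A}
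\big[K(X(q)-X(q'))-K(Y(q)-Y(q'))\big]\,dq'dq .
\]
Here $X(q)-X(q')\le Y(q)-Y(q')$, and almost everywhere both differences are
nonzero with the sign of $q-q'$. Since $K$ decreases on each half-line, the
integrand is nonnegative.
\end{proof}

\begin{proposition}\label{wp}
For $\kappa\ge0$ and $\rho_0\in\PP(\R)$, equation \eqref{eqb} has a unique
weak solution. It satisfies \eqref{Linf}, and $\rho_t$ depends narrowly
continuously on $(\rho_0,\kappa)$. If $b=-\alpha x$, $\kappa\le1$ and $m>0$,
then
\begin{equation}\label{mom}
\sup_{t\le T}M_m(\rho_t)\le C(\alpha,\beta,m,T)\,M_m(\rho_0),
\end{equation}
where $T=\infty$ is allowed if $\alpha>0$.
\end{proposition}

\begin{proof}
Since $\beta/(2+\beta)<1/3$, any solution obeying \eqref{Linf} satisfies
\begin{equation}\label{pot}
\sup_x\int\min\{1,|x-y|\}\,|K(x-y)|\,d\rho_t(y)\le C(1+t^{-1/3}).
\end{equation}
Consider a sequence of such solutions whose data converge narrowly, whose
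viscosities converge, and whose drifts converge locally uniformly with the
same $L$. Testing with $\varphi_R=x^2/(R^2+x^2)$ and using
$|x\varphi_R'|\le2\varphi_R$ shows that they are tight on bounded time
intervals. By \eqref{pot} they are equicontinuous. A subsequence therefore
converges narrowly for all $t$. The limit is a weak solution obeying
\eqref{Linf}, because the region $|x-y|\le\delta$ contributes at most
$C\|\rho_t\|_\infty\delta^{1-\beta}$ to $\B(\rho_t;\varphi')$.

With Lemma \ref{smooth} this gives existence. Proposition \ref{comp} shows
that every weak solution equals the one just constructed, and continuous
dependence follows from the same compactness. Finally, \eqref{pot} gives
\[
\frac d{dt}M_m(\rho_t)\le C(1+t^{-1/3})\int\langle x\rangle^{m-1}d\rho_t
-\alpha mM_m(\rho_t)
\]
for smooth solutions. This implies \eqref{mom}, which passes to the limit.
\end{proof}

\subsection{The adjoint equation}\label{adj}

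Let $\rho$ be given by Lemma \ref{smooth} with $b=0$, and let $v=K*\rho$.
Then $F=F_\rho$ solves $\partial_tF+F_x\LL F=\kappa aF_{xx}$. The linearized
operator and its adjoint are, since $v_x=\LL\rho$,
\begin{align*}
\A u&=\partial_tu+vu_x+\rho\LL u-\kappa au_{xx},\\
\A^*P&=-\partial_tP-vP_x+\gamma\ \mathrm{p.v.}\!\int\rho(y)
\frac{P(x)-P(y)}{|x-y|^{1+\gamma}}\,dy-\kappa aP_{xx}.
\end{align*}
We have $\A1=\A\rho=0$. The function $w=\partial_\kappa F$ lies in all the
spaces $W^{n,1}$, vanishes at $t=0$, and solves $\A w=a\rho_x$.

Given $0\le P_T\in C_c^\infty$, let $P$ solve $\A^*P=0$ backwards from time
$T$. It is constructed in $W^{n,1}$ by Duhamel's formula, and $P\ge0$ by the
maximum principle. The integrals $\int P$ and $\int\rho P$ are constant in
time, and
\begin{equation}\label{dual}
\int w(x,T)P_T(x)\,dx=\int_0^Ta(t)\int P\rho_x\,dx\,dt .
\end{equation}

The basic observation is that $\int\psi(\rho)\phi(P)$ is nondecreasing
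whenever $\psi\ge0$ is concave with $\psi(0)=0$ and $\phi\ge0$ is convex, both
of class $C^2$. Put $D_\phi(s,s')=\phi(s')-\phi(s)-\phi'(s)(s'-s)$.
Computing $\int\phi(P)\A\psi(\rho)-\psi(\rho)\A^*\phi(P)$, we find
\begin{equation}\label{energy}
\begin{split}
\frac d{dt}\int\psi(\rho)\phi(P)={}&
\gamma\iint\frac{\mathcal I(x,y)}{|x-y|^{1+\gamma}}\,dxdy\\
&+\kappa a\int\big(\phi(P)|\psi''(\rho)|\rho_x^2
+\psi(\rho)\phi''(P)P_x^2\big),
\end{split}
\end{equation}
where
\[
\mathcal I=\rho(x)\phi(P(x))\,|D_\psi(\rho(x),\rho(y))|
+\rho(y)\psi(\rho(x))\,D_\phi(P(x),P(y)).
\]
We apply this at each pair of dyadic levels of $\rho$ and $P$.

\begin{lem}\label{key}
For $\lambda,\nu\in2^{\mathbb Z}$ let
\[
e_{\lambda\nu}=\min\Big\{\int_{\{P_T>\nu/4\}}\min\{\rho_T,\lambda\}P_T\,dx,\
\nu\int\min\{\rho_T,\lambda\}\,dx\Big\}.
\]
Then $\int_0^T|\int P\rho_x\,dx|\,dt\le\sum_{\lambda,\nu}J_{\lambda\nu}$,
where the numbers $J_{\lambda\nu}$ satisfy the following bounds.
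\begin{enumerate}
\item[i)] If $\beta\ge0$, then with $C=C(\beta)$,
\[
J_{\lambda\nu}\le C\,\frac{e_{\lambda\nu}}\lambda
\min\big\{(T\lambda)^{\beta/\gamma},(\|P_T\|_1/\nu)^\beta\big\}.
\]
\item[ii)] If $|\beta|<1$, $T\le T_0$ and $a\ge a_0>0$, then with
$C=C(\beta,T_0,a_0)$,
\[
J_{\lambda\nu}\le C\,\frac{e_{\lambda\nu}}{\sqrt\kappa}
\min\big\{1,(\kappa^{\gamma/2}/\lambda)^{\frac1{1+|\beta|}}\big\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi(s)=\min\{(s-1)_+,1\}$, so that
$s=\sum_\lambda\lambda\chi(s/\lambda)$ for $s\ge0$. Given $\lambda,\nu$,
write $r=\rho/\lambda$, $s=P/\nu$ and
\[
G=(G_1,G_2)=\big(\chi(2r)\chi(s),\ \chi(r)\chi(2s)\big).
\]
This function vanishes outside $\Omega_t=\{r>1/2,\ s>1/2\}$, and
$G_1\,\partial_xG_2=\chi(s)\,\partial_x\chi(r)$. Since
$|\int G_1\partial_xG_2|\le\|G\|_{\dot H^{1/2}}^2$, we may take
\[
J_{\lambda\nu}=\lambda\nu\int_0^T\|G\|_{\dot H^{1/2}}^2\,dt .
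\]
We claim that
\begin{equation}\label{three}
\lambda\nu\Big(\sup_{t\le T}|\Omega_t|
+\lambda\int_0^T\|G\|^2_{\dot H^{\gamma/2}}dt
+\kappa\int_0^Ta\|G_x\|_2^2\,dt\Big)\le Ce_{\lambda\nu}.
\end{equation}

Use \eqref{energy} with $\psi(\rho)=\lambda\Psi(r)$ and
$\phi(P)=\nu\Phi(s)$, where $\Psi(r)=r/(1+r)$ and $\Phi$ is either of the
convex functions
\[
(s-\tfrac14)_+^3/(s+\tfrac34)^2,\qquad 1+e^{-s}.
\]
For one of the two choices, $\int\psi(\rho_T)\phi(P_T)\le2e_{\lambda\nu}$.
For both, $\Phi\ge c$ on $[1/2,\infty)$ and $\Phi''\ge c$ on $[1/2,2]$. Also,
$G$ is a Lipschitz function of the truncation $\bar r$ of $r$ to $[1/4,2]$
and of the truncation $\bar s$ of $s$ to $[1/2,2]$. This already bounds the
first and third terms of \eqref{three}.

For the second term let $x\in\Omega_t$, and denote values at $y$ by primes.
Then
\[
\frac{\mathcal I(x,y)}{\lambda^2\nu}
=r\Phi(s)|D_\Psi(r,r')|+r'\Psi(r)D_\Phi(s,s')
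\ge c(\bar r-\bar r')^2+c\,r'(\bar s-\bar s')^2 .
\]
If $r'\ge1/4$, this is at least $c|G(x)-G(y)|^2$. If $r'<1/4$ the same holds,
because $\bar r-\bar r'\ge1/4$ and $G$ is bounded. Pairs with both points
outside $\Omega_t$ do not contribute to the Gagliardo seminorm of $G$, so
\eqref{three} follows.

If $\beta\ge0$, interpolation gives
$\|G\|_{\dot H^{1/2}}\le\|G\|_{\dot H^{\gamma/2}}^{1/\gamma}
\|G\|_2^{\beta/\gamma}$. Together with $\|G\|_2^2\le2|\Omega_t|$ and
H\"older's inequality in time, this is the first bound in i). For the second,
$|\widehat G|^2\le|\Omega_t|\,\|G\|_2^2$ implies
$\|G\|_2\le C|\Omega_t|^{\gamma/2}\|G\|_{\dot H^{\gamma/2}}$. Hence
$\|G\|^2_{\dot H^{1/2}}\le C|\Omega_t|^\beta\|G\|^2_{\dot H^{\gamma/2}}$,
and $|\Omega_t|\le2\|P_T\|_1/\nu$.

The first bound in ii) follows from
$\|G\|_{\dot H^{1/2}}^2\le\|G\|_2\|G_x\|_2$. The second is contained in i) if
$\beta\ge0$. If $\beta<0$, it follows from
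$\|G\|_{\dot H^{1/2}}\le\|G\|_{\dot H^{\gamma/2}}^{\theta}
\|G_x\|_2^{1-\theta}$ with $\theta=1/(1-\beta)$, because
$\lambda^{-\theta}\kappa^{\theta-1}
=\kappa^{-1/2}(\kappa^{\gamma/2}/\lambda)^\theta$.
\end{proof}

\subsection{A two-point inequality for Cauchy transforms}

The following lemma will give the best constant for $\beta=0$. We denote the
upper half-plane by $\Cp$.

\begin{lem}\label{two}
Let $\mu\ne0$ be a finite positive measure on $\R$ and
\[
H(\zeta)=\int_i^\zeta(1+z^2)\int\frac{d\mu(y)}{z-y}\,dz,\qquad\zeta\in\Cp .
\]
If $H(\zeta_1)=H(\zeta_2)=s>0$, then
$|\Im(\zeta_1-\zeta_2)|\le|\Re(\zeta_1-\zeta_2)|$.
\end{lem}

\begin{proof}
Let $f(\zeta)=\zeta^3+3\zeta-2i=(\zeta-i)^2(\zeta+2i)$. We first show that
$\Im(H/f)<0$. Fix $\zeta\neq i$ and put
$g(y)=(1+y^2)^{-1}\int_i^\zeta\frac{1+z^2}{z-y}dz$. Then
\[
(1+y^2)^2g'(y)=\frac{(1+\zeta^2)^2}{y-\zeta}+f(\zeta),
\]
since both sides vanish at $\zeta=i$ and have $\zeta$-derivative
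$(1+\zeta^2)(1+3y^2-2\zeta y)/(y-\zeta)^2$. The number
$\xi=(1+\zeta^2)^2/f(\zeta)=\zeta-1/(\zeta+2i)$ lies in $\Cp$. The derivative
of $\Im(g(y)/f(\zeta))$ has the sign of $\Im(\xi(y-\bar\zeta))$, so it is
first negative and then positive. As $g(\pm\infty)=0$, we get
$\Im(g(y)/f(\zeta))<0$ for all $y$. Integration against $(1+y^2)d\mu$ proves
the assertion.

Consequently $sf/H$ is a holomorphic self-map of $\Cp$, the singularity at
$i$ being removable. It equals $f(\zeta_j)$ at $\zeta_j$. By the
Schwarz--Pick lemma the matrix
$(f(\zeta_j)-\overline{f(\zeta_k)})/(\zeta_j-\bar\zeta_k)$ is positive
semidefinite. That is, as Hermitian matrices,
\begin{equation}\label{pick}
\big(\zeta_j^2+\zeta_j\bar\zeta_k+\bar\zeta_k^2+3\big)_{j,k}\ \ge\
N:=\Big(\frac{4i}{\zeta_j-\bar\zeta_k}\Big)_{j,k}.
\end{equation}
Write $\zeta_{1,2}=z\pm e$ with $z=z_1+iz_2$ and $e=e_1+ie_2$, and suppose
that $e_1^2<e_2^2$. Testing \eqref{pick} with $(1,-1)$ gives
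\[
4|e|^2\ge\frac{4z_2|e|^2}{(z_2^2-e_2^2)(z_2^2+e_1^2)}>\frac{4|e|^2}{z_2^3},
\]
so $z_2>1$. The matrix $(N_{jk}-1/z_2)$ has diagonal entries
$(z_2\mp e_2)/(z_2(z_2\pm e_2))$ and off-diagonal entries of modulus $1/z_2$.
It is therefore positive semidefinite. Now test \eqref{pick} with the vector
determined by $c_1+c_2=1$ and $c_1\zeta_1+c_2\zeta_2=-2\bar z$. Using
$\zeta_j^2=2z\zeta_j-z^2+e^2$ we obtain
\[
3-6z_1^2-2z_2^2+2(e_1^2-e_2^2)\ge1/z_2 .
\]
This is impossible, since $2z_2^2+1/z_2>3$ for $z_2>1$.
\end{proof}

\section{Well-posedness and optimal dependence on the viscosity}

\subsection{Distributional solutions}

\begin{thm}\label{T1}
Let $|\beta|<1$, $\kappa,\alpha\ge0$ and $\rho_0,\mu_0\in\PP(\R)$.
\begin{enumerate}
\item \textbf{(Existence and uniqueness)} Equation \eqref{eq} has exactly one
weak solution $S^\kappa_t\rho_0$ with datum $\rho_0$. Its density is at most
$(\alpha+1/t)^{1/(2+\beta)}$. If $\beta\ge0$ and $\rho_0\in\PP_2(\R)$, it is
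the gradient flow solution of \cite{CFP}.
\item \textbf{(Contraction)} For all $1\le p\le\infty$,
\begin{gather*}
d_p(S^\kappa_t\rho_0,S^\kappa_t\mu_0)\le e^{-\alpha t}d_p(\rho_0,\mu_0),\\
d_K(S^\kappa_t\rho_0,S^\kappa_t\mu_0)\le d_K(\rho_0,\mu_0).
\end{gather*}
\item \textbf{(Large time behavior)} If $\alpha>0$, there is a unique
stationary solution $\bar\rho$ in $\PP(\R)$, and it attracts every solution:
for $t\ge1$ and $R>0$,
\[
d_K(S^\kappa_t\rho_0,\bar\rho)\le(\rho_0+\bar\rho)(\{|x|>R\})
+2(1+\alpha)Re^{-\alpha t}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{wp} gives (1), since the gradient flow is a weak solution by
\cite[Theorem 3.7, Remark 3.9]{CFP}. Now \eqref{compineq} holds for any two
solutions $\rho,\mu$, with $\Lambda=-\alpha$. The choice
$h=d_K(\rho_0,\mu_0)$ gives the estimate for $d_K$. The translate of $\mu_t$
by $\pm ce^{-\alpha t}$ is again a solution, and
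$\int(F_\rho-F_\mu)_+dx=\int_0^1(X_\mu-X_\rho)_+dq$. So \eqref{compineq} with
$h=0$ yields, for $c\ge0$,
\[
\int_0^1\big(e^{\alpha t}|X_{\mu_t}-X_{\rho_t}|-c\big)_+dq\le
\int_0^1\big(|X_{\mu_0}-X_{\rho_0}|-c\big)_+dq .
\]
This contains the cases $p=1,\infty$, and the others follow by integration
against $c^{p-2}dc$.

If $\alpha>0$, then \eqref{mom}, (2) and Banach's fixed point theorem give a
stationary solution $\bar\rho\in\PP_2(\R)$. Project $\rho_0$ and $\bar\rho$
onto $[-R,R]$. This moves each of them in $d_K$ by at most its mass outside
that interval. The solutions issuing from the projections are
$2Re^{-\alpha t}$-close in $d_\infty$, and their densities are at most
$1+\alpha$ for $t\ge1$. This proves the estimate in (3), which implies the
uniqueness of $\bar\rho$.
\end{proof}

\subsection{Inviscid limit}

\begin{thm}\label{T2}
\textbf{(First order convergence for all data)} Let $\rho_0\in\PP(\R)$ and
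$\alpha,\kappa,\kappa',t\ge0$.
\begin{enumerate}
\item If $0<\beta<1$, then
\[
d_K(S^\kappa_t\rho_0,S^{\kappa'}_t\rho_0)\le
C_\beta\min\{t,1/\alpha\}^{\frac\beta{2+\beta}}\,|\kappa-\kappa'| .
\]
\item If $\beta=0$, then $d_K(S^\kappa_t\rho_0,S^0_t\rho_0)\le\kappa/2$.
\end{enumerate}
\end{thm}

In the normalization of \cite{CFP}, where the kernel is $1/(\pi x)$, the bound
in (2) reads $\pi\kappa/2$.

\begin{proof}
\emph{Part (1).} By Proposition \ref{wp} and lower semicontinuity we may take
$\rho_0\in C_c^\infty$ and $\kappa,\kappa'>0$. The change of variables
\eqref{change} preserves $d_K$. So we have to bound $w=\partial_\kappa F$ for
equation \eqref{red} at time $\tau$.

Let $P$ be an adjoint solution on $[0,\tau]$ with $\int P=1$, and put
$\rho_*=\int\rho P$. By \eqref{Linf}, $\rho_*\le\tau^{-1/(2+\beta)}$. Let
$\eps=\beta/6$ and $\delta=(\beta-(2+\beta)\eps)/\gamma\in(0,1/2)$. We claim
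that, for $T\le\tau$,
\begin{equation}\label{claim}
\int_0^T\Big|\int P\rho_x\,dx\Big|\,dt\le
C_\beta\,T^{\frac\beta{2+\beta}}\big(T^{\frac1{2+\beta}}\rho_*\big)^\delta .
\end{equation}
This inequality is invariant under the rescaling
$(x,t)\to(\ell x,\ell^{2+\beta}t)$ that preserves the masses of $\rho$ and
$P$. The rescaling changes only the viscosity, which does not enter Lemma
\ref{key} i). We may thus assume that $T=1$. The proof of that lemma does not
use the compact support of $P_T$. Since
$e_{\lambda\nu}\le\min\{\lambda,\rho_*,\nu\}$,
\[
J_{\lambda\nu}\le C\min\{1,\rho_*/\lambda\}^{1-\eps}(\nu/\lambda)^\eps
\min\{\lambda^{\beta/\gamma},\nu^{-\beta}\}.
\]
As $0<\eps<\beta$, the sum over $\nu$ is geometric on both sides of
$\lambda^{-1/\gamma}$, and is at most
$C\lambda^\delta\min\{1,\rho_*/\lambda\}^{1-\eps}$. As $0<\delta<1-\eps$, the
sum over $\lambda$ is at most $C\rho_*^\delta$. This proves \eqref{claim}.

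Split the time integral in \eqref{dual} at $T_n=2^{-n}\tau$. The function $a$
in \eqref{red} is nonincreasing, so
\[
\Big|\int w(x,\tau)P_\tau\,dx\Big|\le
C\sum_{n\ge0}a(T_n/2)\,T_n^{\frac\beta{2+\beta}}\,2^{-\frac{n\delta}{2+\beta}}
\le C\min\{\tau,1/\alpha\}^{\frac\beta{2+\beta}} .
\]
The probability density $P_\tau\in C_c^\infty$ is arbitrary, and
$\min\{\tau,1/\alpha\}\le C\min\{t,1/\alpha\}$. Integration in $\kappa$
gives (1).

\emph{Part (2).} Here $a\equiv1$, so we may take $\alpha=0$. We may also take
$\rho_0$ compactly supported and $\kappa,t>0$. For $z\in\Cp$ let
\[
U^\kappa(z,t)=\int\log(z-y)\,d(S^\kappa_t\rho_0)(y).
\]
The function $\Im U^\kappa$ is the Poisson integral of
$\pi(1-F_{S^\kappa_t\rho_0})$. By \eqref{mom}, $\log(z-\cdot)$ is admissible
in \eqref{weak}, which gives $\partial_tU+\frac12U_z^2=\kappa U_{zz}$. Hence
$e^{-U^\kappa/2\kappa}$ is a bounded solution of the heat equation on each
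horizontal line. We obtain the Cole--Hopf formula
\begin{equation}\label{CH}
e^{-U^\kappa(z,t)/2\kappa}=\frac1{\sqrt{4\pi\kappa t}}
\int_{z+\R}e^{-W(\zeta)/2\kappa}d\zeta,\quad
W(\zeta)=\frac{(\zeta-z)^2}{2t}+U^\kappa(\zeta,0),
\end{equation}
where $W$ does not depend on $\kappa$.

By \cite{Biane} there is a holomorphic map $\omega:\Cp\to\Cp$ such that
$\omega+t\int(\omega-y)^{-1}d\rho_0(y)=z$, that is, $W'(\omega)=0$. Taking
imaginary parts, the measure $d\mu_1=t|\omega-y|^{-2}d\rho_0$ has mass
$1-\Im z/\Im\omega$. It follows that
\[
tW'(\zeta)=(\zeta-\omega)(\zeta-\bar\omega)
\Big(\frac{\Im z}{\Im\omega}\,\frac1{\zeta-\bar\omega}
+\int\frac{d\mu_1(y)}{\zeta-y}\Big).
\]
On $\Cp$, $1/(\zeta-\bar\omega)$ is the Cauchy transform of a Poisson kernel.
Thus, after the real affine change of variable sending $\omega$ to $i$, the
function $W-W(\omega)$ has the form treated in Lemma \ref{two}. In particular
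$\omega$ is the only critical point of $W$ in $\Cp$, and
$\Re W''(\omega)>0$.

Let $\zeta_\pm(s)$ be the two curves with $W(\zeta_\pm(s))=W(\omega)+s$,
$s\ge0$, which leave $\omega$ to the right and to the left. The quantity
\[
\frac{\Im W'(\zeta)}{\Im\zeta}=\frac1t\Big(1-\frac{\Im z}{\Im\zeta}\Big)
-\int\frac{d\rho_0(y)}{|\zeta-y|^2}
\]
increases with $\Im\zeta$. It is negative for $\Im\zeta\le\Im z$ and positive
for large $\Im\zeta$, uniformly in $\Re\zeta$. Since
$\zeta_\pm'=1/W'(\zeta_\pm)$, the curves remain in a closed horizontal strip
of $\Cp$, exist for all $s$, and tend to infinity. On the vertical line
through $\omega$, $\Re W$ is maximal at $\omega$, so they never return to that
line. Lemma \ref{two} now gives $|\arg(\zeta_+(s)-\zeta_-(s))|\le\pi/4$.

The integrand in \eqref{CH} has Gaussian decay in the strip. Moving the
contour to these curves and integrating by parts, we get
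\begin{equation}\label{steep}
e^{-(U^\kappa(z,t)-W(\omega))/2\kappa}=\frac1{2\kappa\sqrt{4\pi\kappa t}}
\int_0^\infty e^{-s/2\kappa}\big(\zeta_+(s)-\zeta_-(s)\big)\,ds .
\end{equation}
So $\Im(U^\kappa-W(\omega))/2\kappa\in[-\pi/4,\pi/4]+2\pi\mathbb Z$. This
function of $z$ is continuous. It tends to $0$ as $z\to i\infty$, because
$\omega-z\to0$. Therefore $|\Im U^\kappa-\Im W(\omega)|\le\pi\kappa/2$ on
$\Cp$. Letting $\kappa\to0$ shows that $\Im W(\omega)=\Im U^0$. Letting $z$
tend to the real axis gives (2).
\end{proof}

\begin{thm}\label{T3}
\textbf{(Rates in transport distances)} Let $|\beta|<1$, $m>0$, and let
$p\in[1,\infty)$ satisfy $p>(1+|\beta|)\frac m{m+1}$, as is the case for all
$p\ge2$. Put
\begin{equation}\label{theta}
\vartheta=\frac12+\frac{(1+\beta)\,m}{2p\,(m+1)} .
\end{equation}
If $\rho_0,\mu_0\in\PP(\R)$, $M_m(\rho_0)\le M$, $\kappa,\kappa'\in[0,1]$ and
$0\le t\le T$, then
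\[
d_p(S^\kappa_t\rho_0,S^{\kappa'}_t\mu_0)\le
e^{-\alpha t}d_p(\rho_0,\mu_0)+C\,|\kappa^\vartheta-\kappa'^{\,\vartheta}| ,
\]
with $C=C(\alpha,\beta,m,p,M,T)$. If $\alpha>0$, one may take $T=\infty$.
\end{thm}

For $m=p=2$ we have $\vartheta=(4+\beta)/6$, which is \eqref{introW}.

\begin{proof}
By Theorem \ref{T1} we may take $\mu_0=\rho_0$. Suppose first that $t\le1$.
By approximation we may take $\rho_0\in C_c^\infty$ and $\kappa,\kappa'>0$. By
\eqref{change} we may work with \eqref{red} at a bounded time $\tau$. Since
$\partial_\kappa X_\rho=-(w/\rho)\circ X_\rho$, it suffices to prove that
\begin{equation}\label{goal}
\|w/\rho\|_{L^p(\rho\,dx)}\le C\kappa^{\vartheta-1}\quad\text{at time }\tau .
\end{equation}
By duality we must bound $|\int wP_\tau|$ for $0\le P_\tau\in C_c^\infty$
with $\|P_\tau\|_{L^{p'}(\rho_\tau dx)}\le1$. By \eqref{mom},
\[
N_\lambda:=\int\min\{\rho_\tau,\lambda\}\,dx\le
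\inf_{R>0}(2\lambda R+CR^{-m})\le C\lambda^{\frac m{m+1}} .
\]
If $p>1$, Chebyshev's inequality gives
$e_{\lambda\nu}\le\min\{C\nu^{1-p'},\nu N_\lambda\}$. If $p=1$, then
$e_{\lambda\nu}\le\nu N_\lambda$, and $e_{\lambda\nu}=0$ for $\nu\ge4$. In
both cases $\sum_\nu e_{\lambda\nu}\le CN_\lambda^{1/p}$. Now \eqref{dual}
and Lemma \ref{key} ii) give
\[
\Big|\int wP_\tau\Big|\le\frac C{\sqrt\kappa}\sum_\lambda
\lambda^{\frac m{p(m+1)}}
\min\big\{1,(\kappa^{\gamma/2}/\lambda)^{\frac1{1+|\beta|}}\big\}.
\]
By the assumption on $p$, the sum is geometric on both sides of
$\lambda=\kappa^{\gamma/2}$. This proves \eqref{goal}.

For later times, the contraction property gives
\[
d_p(S^\kappa_{t+1}\rho_0,S^{\kappa'}_{t+1}\rho_0)\le
e^{-\alpha}d_p(S^\kappa_t\rho_0,S^{\kappa'}_t\rho_0)
+d_p(S^\kappa_1S^{\kappa'}_t\rho_0,S^{\kappa'}_1S^{\kappa'}_t\rho_0).
\]
The last term is controlled by the first part of the proof and \eqref{mom}.
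We conclude by iteration.
\end{proof}

\subsection{Optimality}

\begin{thm}\label{T4}
Let $\alpha=0$.
\begin{enumerate}
\item If $0\le\beta<1$, then
$\liminf_{\kappa\to0}\kappa^{-1}d_K(S^\kappa_1\delta_0,S^0_1\delta_0)>0$. If
$\beta=0$, the limit equals $1/2$.
\item Let $|\beta|<1$, $m>0$, $1\le p<\infty$, and let $\vartheta$ be given
by \eqref{theta}. There are $M,c>0$ such that, for every small $\kappa$, some
$\rho_0$ with $M_m(\rho_0)\le M$ and some $t\in[1/2,1]$ satisfy
\[
d_p(S^\kappa_t\rho_0,S^0_t\rho_0)\ge c\,\kappa^\vartheta,\qquad
d_K(S^\kappa_t\rho_0,S^0_t\rho_0)\ge c\,\kappa^{1+\beta/2}.
\]
In particular \eqref{introK} is false for every $\beta<0$.
\end{enumerate}
\end{thm}

\begin{proof}
By uniqueness, $S^0_t\delta_0$ is given by \eqref{bar}. Let $[-r_0,r_0]$
contain its support for $t\le1$.

\emph{Part (1).} Let $\beta=0$. In \eqref{steep} we have
$\zeta_+-\zeta_-\sim(8s/W''(\omega))^{1/2}$ as $s\to0$. Hence
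$\kappa^{-1}\Im(U^\kappa-U^0)\to\arg W''(\omega)$ for each $z\in\Cp$. For
$\rho_0=\delta_0$ and $t=1$, $W''(\omega)=1-\omega^{-2}$ and $\omega$ ranges
over $\Cp\cap\{|\omega|>1\}$. The argument therefore comes arbitrarily close
to $\pi/2$. Since $|\Im(U^\kappa-U^0)|\le\pi d_K$, Theorem \ref{T2} shows that
the limit is $1/2$.

Let $\beta>0$, $V(\rho)=\int x^2d\rho$ and
$I(\rho)=\iint|x-y|^{-\beta}d\rho\,d\rho$. The minimizer of the inviscid free
energy $I/2\beta+V/2$ is stationary for $\alpha=1$
\cite[Remark 3.4]{CFP}. By \eqref{change} its dilates form the curve
$S^0_t\delta_0$. Optimizing over dilations shows that it also minimizes
$IV^{\beta/2}$; call the minimum $c_*>0$. Along $S^\kappa_t\delta_0$ we have
$V'=I+2\kappa$, so
\[
(V^{1+\beta/2})'\ge(1+\beta/2)(c_*+2\kappa V^{\beta/2}),
\]
with equality for $\kappa=0$. Hence
$V(S^\kappa_1\delta_0)-V(S^0_1\delta_0)\ge c\kappa$ for $\kappa\le1$. On the
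other hand, truncating $x^2$ at $|x|=2r_0$ bounds this difference by
$8r_0^2d_K+4d_2^2$. Finally $d_2^2=o(\kappa)$ by Theorem \ref{T3}.

\emph{Part (2).} We place far from the origin a comb of low density, which the
viscous flow smooths out and the inviscid flow does not. Fix a small $\eps>0$
and, for $\kappa$ small in terms of $\eps$, put
\[
\ell=\eps\sqrt\kappa,\qquad\lambda=\eps\ell^\gamma,\qquad
N=\lceil\lambda^{-\frac1{m+1}}/\ell\rceil,\qquad R=N\ell .
\]
Thus $\lambda R$ is comparable to $R^{-m}$. With a smooth probability density
$g$ supported in $[1/8,3/8]$, let
\[
\rho_0(x)=(1-\lambda R)g(x)+\lambda\sum_{n=N}^{2N-1}g(x/\ell-n),\qquad
\rho^\kappa_t=S^\kappa_t\rho_0 .
\]
Below, $C$ is independent of $\eps$ and $\kappa$, and $t\le1$. We have
$M_m(\rho_0)\le C$.

\emph{The inviscid solution.} If $F_{\rho_0}(x_0)\ge q$, then
\eqref{compineq}, applied to $S^0_t\delta_{x_0}$ and $\rho^0_t$ with $h=1-q$,
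gives $F_{\rho^0_t}(x_0+r_0)\ge q$. Together with the reflected statement,
this shows that $\rho^0_t$ is the sum of a measure on $[-r_0,1+r_0]$ and a
measure $\mu_t$ of mass $\lambda R$ on $D=[R-r_0,2R+r_0]$. The latter solves
\eqref{eqb} with $\kappa=0$ and $b=K_{R/2}*(\rho^0-\mu)$. After normalizing
its mass and rescaling time, Proposition \ref{wp} gives
$\|\mu_t\|_\infty\le C\lambda$.

Consequently $v=b+K_\ell*\mu$ satisfies $|v_x|+\ell|v_{xx}|\le C\eps$, and its
flow $Z_t$ satisfies $|Z_t'-1|+\ell|Z_t''|\le C\eps$. The function
$\varphi=\sin(2\pi Z_t^{-1}/\ell)$ is transported by $v$. So only the kernel
$K-K_\ell$ contributes to \eqref{weak}, and
\[
\Big|\frac d{dt}\int\varphi\,d\mu_t\Big|\le
\frac C{\ell^2}\iint_{|x-y|\le\ell}|x-y|^{-\beta}d\mu_td\mu_t
\le C\eps\lambda R .
\]
Therefore $\int\varphi\,d\mu_t\ge(2^{-1/2}-C\eps)\lambda R$.

\emph{The viscous solution.} Apply \eqref{energy} with $\phi=1$ and
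$\psi(\rho)=\lambda\log(1+\rho/\lambda)$. From
$\psi(\rho)\le|x/R|^m\rho+m\lambda\log_+|R/x|$ and \eqref{mom} we get
$\int\psi(\rho^\kappa_1)\le C\lambda R$. Hence there is $t\in[1/2,1]$ with
\[
\int|\partial_x\log(\lambda+\rho^\kappa_t)|^2dx\le CR/\kappa .
\]
Consider the cells $Z_t([n\ell,(n+1)\ell])$, $n\in\mathbb Z$, that meet $D$.
The squares of the oscillations of $\log(\lambda+\rho^\kappa_t)$ on them add
up to at most $C\ell R/\kappa=C\eps^2N$. So the oscillation is at most
$\sqrt\eps$ on all but $C\eps N$ cells. Let $\tilde\varphi$ equal $\varphi$
on these good cells and $0$ elsewhere. It is $C/\ell$-Lipschitz and supported
in $[R/2,3R]$. By \eqref{mom}, both solutions give mass at most $C\lambda R$
to this interval.

On a good cell $Q$ we have $|\int_Q\varphi|\le C\eps\ell$, and thus
$|\int_Q\varphi\rho^\kappa_t|\le C\sqrt\eps\int_Q(\lambda+\rho^\kappa_t)$.
The other cells have total $\mu_t$-mass at most $C\eps\lambda R$. Fixing
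$\eps$ small enough, we conclude that
\[
\int\tilde\varphi\,d(\rho^0_t-\rho^\kappa_t)\ge
(2^{-1/2}-C\sqrt\eps)\lambda R\ge\lambda R/2 .
\]
By H\"older's inequality in the variable $q$, the left-hand side is at most
$C\ell^{-1}(\lambda R)^{1-1/p}d_p$. By integration by parts it is also at most
$C\ell^{-1}R\,d_K$. Hence $d_p\ge c\ell(\lambda R)^{1/p}$ and
$d_K\ge c\ell\lambda$, which are the stated bounds.
\end{proof}

\begin{remark}
For $\alpha>0$, letting $t\to\infty$ in Theorems \ref{T2} and \ref{T3} gives
the same estimates for the stationary solutions. The datum in Theorem
\ref{T4}\,(2) depends on $\kappa$. Thus $\vartheta$ is the optimal exponent
under a bound on $M_m$, while an individual solution may converge faster. We
have not determined the optimal rate in $d_K$ for $\beta<0$.
\end{remark}

\end{document}
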